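\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\eq}{\operatorname{Eq}}
\newcommand{\Z}{\mathbb{Z}}

\title[Short proofs for the PCP in groups]{Short proofs for Post's Correspondence Problem in hyperbolic and virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given homomorphisms $g,h$ from a finitely generated free group to a group $\Gamma$, Post's Correspondence Problem (the PCP) asks for an $x$ with $g(x)=h(x)\neq1$. Ciobanu, Levine and Logan showed that it is undecidable in a torsion-free hyperbolic group, already for a domain of rank two, and decidable in finitely generated virtually nilpotent groups. We give short proofs of both theorems. The first needs only Rips' original construction and one commutator. The second is a single induction along a central series, in which every step consists of solving linear congruences.
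\end{abstract}

\maketitle

\section{Introduction}

In 1946 Post showed that no algorithm can tell whether two morphisms of free monoids agree on some non-empty word \cite{Post}. Myasnikov, Nikolaev and Ushakov carried this question over to groups \cite{MNU}. We work with the form studied by Ciobanu, Levine and Logan \cite{CLL}: given a finite alphabet $\Sigma$ and homomorphisms $g,h\colon F(\Sigma)\to\Gamma$, \emph{Post's Correspondence Problem} (the PCP) asks whether $g$ and $h$ agree on some element outside $\ker(g)\cap\ker(h)$. The \emph{binary} PCP is the case $|\Sigma|=2$.

The purpose of this note is to give simpler proofs of the two main theorems of \cite{CLL}, each in the strongest form stated there.

\begin{thmletter}
\label{thm:hyperbolic}
There is a torsion-free hyperbolic group for which the binary PCP is undecidable. In particular, the PCP for hyperbolic groups is undecidable.
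\end{thmletter}

The proof of \cite[Theorem 3.3]{CLL} encodes membership in the kernel of a Rips sequence, and it needs the kernel to be perfect and the quotient to be torsion-free. It therefore calls on three further results: the Belegradek--Osin version of Rips' construction \cite{BO}, which rests on small cancellation theory over hyperbolic groups; a perfect two-generator hyperbolic group \cite{KW}; and a torsion-free finitely presented group with undecidable word problem \cite{CM}. We keep the shape of the instances of \cite{CLL}, but change the element being tested so that none of these three results is needed. What remains is the Novikov--Boone theorem and classical $C'(1/6)$ theory.

Carvalho has recently proved that the PCP is undecidable even for free groups, with one map injective \cite{Carvalho}. This gives another route to the second sentence of Theorem \ref{thm:hyperbolic}, which avoids the Novikov--Boone theorem. It goes through a simulation of cyclic tag systems by inverse transducers, and it does not give the binary case.

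\begin{thmletter}
\label{thm:nilpotent}
The PCP is decidable for finitely generated virtually nilpotent groups. Moreover, a single algorithm works for all these groups, when they are given by finite presentations.
\end{thmletter}

In \cite[Sections 4 and 5]{CLL} this is reduced to the PCP and a non-homogeneous PCP for a nilpotent subgroup. The latter is encoded in a verbal product, and is then solved using the equaliser algorithm of \cite{MNU} and Lo's membership algorithm for products of subgroups \cite{Lo}. Our proof uses none of these reductions or algorithms. Its ancestor is the proof of \cite[Theorem 5.7]{MNU}, which treats nilpotent groups by induction on the class; lifting through abelian layers is also familiar from twisted conjugacy, see for example \cite{DT}. The observation here is that finitely many coset representatives can be carried through such an induction, and this takes care of the finite extension at no extra cost.

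\p{Outline of the article}
Section \ref{sec:prelim} fixes the definitions. Theorem \ref{thm:hyperbolic} is proved in Section \ref{sec:hyperbolic} and Theorem \ref{thm:nilpotent} in Section \ref{sec:nilpotent}. These two sections are independent, and no result of \cite{CLL} is used in either. We do not discuss the verbal variant of the PCP treated in \cite[Section 6]{CLL}.

\section{The PCP for groups}
\label{sec:prelim}

An \emph{instance} is a tuple $I=(\Sigma,\Gamma,g,h)$, where $\Sigma$ is a finite alphabet, $\Gamma$ is a finitely generated group, and the homomorphisms $g,h\colon F(\Sigma)\to\Gamma$ are specified by words for the images of the letters. For a fixed $\Gamma$, decidability does not depend on the finite generating set in which these words are written. All the groups $\Gamma$ below are finitely presented.

Write $\eq(g,h)=\{x\in F(\Sigma)\mid g(x)=h(x)\}$ for the \emph{equaliser}. A \emph{solution} to $I$ is an element of $\eq(g,h)\setminus(\ker(g)\cap\ker(h))$, that is, an $x\in F(\Sigma)$ with
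\[
g(x)=h(x)\neq1.
\]
The PCP is the problem of deciding whether a given instance has a solution. Throughout, $[u,v]=u^{-1}v^{-1}uv$.

\section{Hyperbolic groups}
\label{sec:hyperbolic}

A finite presentation with cyclically reduced relators satisfies $C'(1/6)$ if every piece of a relator $r$ has length less than $|r|/6$. Here a \emph{piece} is a word that occurs in two different positions among the relators and their inverses, read cyclically. We use two classical facts.
\begin{itemize}
\item A group with a finite $C'(1/6)$ presentation is hyperbolic \cite[Theorem 36]{Strebel} and has decidable word problem \cite[Section V.4]{LS}. It is torsion-free if no relator is a proper power \cite[Theorems 3 and 4]{Huebschmann}.
\item (Novikov--Boone.) There is a finitely presented group with undecidable word problem \cite[Section IV.7]{LS}.
\end{itemize}

\p{Rips' construction}
The following lemma is due to Rips \cite{Rips}. We include its proof for completeness.

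\begin{lemma}
\label{lem:Rips}
Let $Q=\langle X\mid R\rangle$ be a finitely presented group. There is a torsion-free $C'(1/6)$ group $\Gamma$, generated by $X\sqcup\{a,b\}$, such that the identity on $X$ extends to an epimorphism $\Gamma\to Q$ with kernel $N=\langle a,b\rangle$.
\end{lemma}

\begin{proof}
We may assume that the words in $R$ are non-empty and reduced. Let $u_1,\ldots,u_m$ list these words together with all $t^{-1}ct$ and $tct^{-1}$, for $t\in X$ and $c\in\{a,b\}$. For a positive integer $L$, put
\[
W_k=ab^{kL+1}ab^{kL+2}\cdots ab^{kL+L}a,
\qquad
\Gamma=\langle X,a,b\mid u_1W_1,\ldots,u_mW_m\rangle.
\]
The relators put every $u_k$ in $N$, so $N$ is normal and $\Gamma/N=\langle X\mid R\rangle$.

The relators are cyclically reduced. Each word $(ab^ea)^{\pm1}$ with $e>L$ occurs at most once among the cyclic words $(u_kW_k)^{\pm1}$. Hence no relator is a proper power, and no piece contains such a word. A piece of $u_kW_k$ therefore has length at most $|u_k|+2(m+1)L+2$, whereas $|u_kW_k|>L^2$. So $C'(1/6)$ holds for large $L$, and $\Gamma$ is torsion-free.
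\end{proof}

\p{Undecidability}
We now reduce the word problem directly to the binary PCP.

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
Let $G$ be any finitely presented group with undecidable word problem, and let $G'$ be a copy of $G$. Apply Lemma \ref{lem:Rips} to the usual presentation of $Q=G*G'$, obtaining a torsion-free hyperbolic group $\Gamma$ and its subgroup $N=\langle a,b\rangle$.

Given a word $w$ in the generators of $G$, let $w'$ be its copy in the generators of $G'$, and set
\[
y=b\,[w,w']\in\Gamma.
\]
Let $I_w$ be the instance with $g,h\colon F(\alpha,\beta)\to\Gamma$ defined by
\[
g(\alpha)=1,\quad g(\beta)=y,\qquad h(\alpha)=a,\quad h(\beta)=b.
\]
The images of $g$ and $h$ are $\langle y\rangle$ and $N$, respectively.

Suppose that $w=1$ in $G$. Then $w,w'\in N$, say $w=h(v)$ and $w'=h(v')$. The element $x=\beta[v,v']$ satisfies $h(x)=y$. It also satisfies $g(x)=y$, because $g$ has abelian image. So either $y=1$, or $x$ is a solution to $I_w$.

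Suppose that $w\neq1$ in $G$. The image of $y$ in $G*G'$ is $w^{-1}(w')^{-1}ww'$, which has infinite order since its powers are in normal form. Thus $y\neq1$ and $\langle y\rangle\cap N=\{1\}$, so $I_w$ has no solution.

Hence $w=1$ in $G$ if and only if $y=1$ in $\Gamma$ or $I_w$ has a solution. The word problem of $\Gamma$ is decidable, so an algorithm for the binary PCP in $\Gamma$ would solve the word problem of $G$.
\end{proof}

The commutator $[w,w']$ does two jobs. When $w\neq1$ it has infinite order in $Q$, so $Q$ need not be torsion-free; this is a standard device from Adian--Rabin constructions \cite{Rabin}. When $w=1$ it lies in $[N,N]$, and not merely in $N$, so $N$ need not be perfect.

\section{Virtually nilpotent groups}
\label{sec:nilpotent}

Let $\Gamma$ be finitely generated and virtually nilpotent, and let $\Delta=\{(z,z)\mid z\in\Gamma\}$ be the diagonal of $\Gamma\times\Gamma$. An instance $(\Sigma,\Gamma,g,h)$ determines the subgroup
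\[
P=\{(g(x),h(x))\mid x\in F(\Sigma)\}\leq\Gamma\times\Gamma,
\]
which is generated by the images of the letters. The instance has a solution exactly when $P\cap\Delta\neq\{1\}$. One could now quote the general intersection algorithm for polycyclic-by-finite groups \cite{BCRS}. We do not use it, as the intersection with the diagonal can be found by hand.

\p{Computing in $\Gamma$}
Fix a nilpotent subgroup $K$ of finite index in $\Gamma$, and a series
\[
K=K_1\geq K_2\geq\cdots\geq K_{n+1}=\{1\}
\]
with $[K_i,K]\leq K_{i+1}$ and $K_i/K_{i+1}\cong\Z/m_i\Z$, where $m_i\geq0$. We need only be able to compute the action of $\Gamma$ on the finite set $\Gamma/K$, the numbers $m_i$, and the image in $\Z/m_i\Z$ of a given element of $K_i$. These operations also solve the word problem of $\Gamma$.

All of this comes from a coset table for $K$ and a consistent nilpotent presentation of $K$, which for a fixed $\Gamma$ is a finite amount of data. It can also be computed from a finite presentation of $\Gamma$ by textbook methods \cite[Chapters 5, 6, 9 and 11]{Sims}. Namely, list the finite index subgroups with their Reidemeister--Schreier presentations, and enumerate consequences of their relators in parallel. Stop when, for some subgroup $K$ and some $c$, all left-normed commutators of weight $c+1$ in the generators of $K$ have been shown to be trivial. The nilpotent quotient algorithm then returns a consistent nilpotent presentation of $K/\gamma_{c+1}(K)=K$, together with the images of the generators.

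We also use the following standard fact: in a nilpotent group of class at most $n$, the derived subgroup is generated by the left-normed commutators of weights $2,\ldots,n$ in any set of generators. This holds because those of weight $r$ generate the $r$th lower central factor \cite[Lemma 17.2.1]{KM}.

\p{Intersecting with the diagonal}
The next proposition contains the whole algorithm.

\begin{proposition}
\label{prop:diagonal}
From the above data and a finite generating set of a subgroup $P\leq\Gamma\times\Gamma$, one can compute a finite generating set of $P\cap\Delta$.
\end{proposition}

\begin{proof}
Define $\delta\colon P\to\Gamma$ by $\delta(u,v)=u^{-1}v$. For $p\in P$ and $q=(u,v)\in P$ we have
\begin{equation}
\label{eq:cocycle}
\delta(pq)=\bigl(u^{-1}\delta(p)u\bigr)\,\delta(q).
\end{equation}
Put
\[
E_i=\{p\in P\mid\delta(p)\in K_i\},\qquad H_i=E_i\cap(K\times K).
\]
For $i=1,\ldots,n+1$ in turn, we compute finite sets $S_i$ and $T_i$ with
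\[
H_i=\langle S_i\rangle\qquad\text{and}\qquad E_i=T_iH_i.
\]
This suffices, since $E_{n+1}=P\cap\Delta$ is then generated by $S_{n+1}\cup T_{n+1}$.

The group $H_1=P\cap(K\times K)$ is the stabiliser of $(K,K)$ for the action of $P$ on the finite set $\Gamma/K\times\Gamma/K$. Computing the orbit gives a left transversal $T$ for $H_1$ in $P$, and Schreier's lemma gives $S_1$. By \eqref{eq:cocycle}, a coset $tH_1$ lies in $E_1$ if $\delta(t)\in K$, and is disjoint from $E_1$ otherwise. So take $T_1=\{t\in T\mid\delta(t)\in K\}$.

Now suppose that $i\leq n$ and that $S_i=\{s_1,\ldots,s_k\}$ and $T_i$ are known. For $p\in E_i$, let $\lambda(p)\in\Z/m_i\Z$ be the image of $\delta(p)$ in $K_i/K_{i+1}$, so that $E_{i+1}=\lambda^{-1}(0)$. As $K$ centralises $K_i/K_{i+1}$, equation \eqref{eq:cocycle} gives
\begin{equation}
\label{eq:additive}
\lambda(pq)=\lambda(p)+\lambda(q)\qquad(p\in E_i,\ q\in H_i).
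\end{equation}
In particular, $\lambda$ restricts to a homomorphism on $H_i$ with kernel $H_{i+1}$. For $z\in\Z^k$ write $s^z=s_1^{z_1}\cdots s_k^{z_k}$. The map $z\mapsto s^z$ induces an epimorphism from $\Z^k$ to $H_i/[H_i,H_i]$, and
\[
\lambda(s^z)=\ell(z),\qquad\text{where }\ell(z):=z_1\lambda(s_1)+\cdots+z_k\lambda(s_k)\in\Z/m_i\Z.
\]
Euclid's algorithm finds a basis of $\ker(\ell)$, and solves any equation $\ell(z)=d$ or shows that it has no solution. We obtain the new sets as follows.
\begin{enumerate}
\item The kernel $H_{i+1}$ is generated by $[H_i,H_i]$ and the elements $s^z$, with $z$ in a basis of $\ker(\ell)$. Since $H_i\leq K\times K$ has class at most $n$, we may take $S_{i+1}$ to consist of these $s^z$ and the left-normed commutators of weights $2,\ldots,n$ in $s_1,\ldots,s_k$.
\item For each $t\in T_i$, consider the equation $\ell(z)=-\lambda(t)$. By \eqref{eq:additive}, the set $tH_i\cap E_{i+1}$ is empty if there is no solution, and equals $ts^zH_{i+1}$ if $z$ is a solution. In the first case discard $t$, and in the second put $ts^z$ in $T_{i+1}$, for one solution $z$.\qedhere
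\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
Given $(\Sigma,\Gamma,g,h)$, apply Proposition \ref{prop:diagonal} to $P=\langle(g(\sigma),h(\sigma))\mid\sigma\in\Sigma\rangle$. The instance has a solution if and only if one of the resulting generators of $P\cap\Delta$ is non-trivial, and the word problem of $\Gamma$ decides this. Every step is uniform in a finite presentation of $\Gamma$.
\end{proof}

\end{document}
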